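\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\title{Extremal Connectedness of Line Graphs:\\
A Short Proof of the Haxell--Narins--Szab\'o Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\st}{st}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\maketitle

\begin{abstract}
The independence complex of the line graph of a graph $G$ has connectedness at least $\nu(G)/2-2$, where $\nu(G)$ is the matching number. In their work on Ryser's Conjecture, Haxell, Narins and Szab\'o determined the bipartite graphs for which equality holds. We give a short, self-contained proof of both directions of their theorem. It rests on one observation: the faces left out of a maximal contractible subcomplex have an exchange property. The argument does not use bipartiteness, and it characterizes the case of equality for all graphs and all uniform hypergraphs, which answers two of their questions.
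\end{abstract}

\section{Introduction}

All hypergraphs in this paper are finite and may have repeated edges. Edges with the same vertex set are \emph{parallel}. An \emph{$r$-graph} is a hypergraph whose edges all have $r$ vertices, and a \emph{graph} is a $2$-graph. A \emph{matching} is a set of pairwise disjoint edges. We write $\nu$ for the largest size of a matching, and $\tau$ for the least number of vertices that together meet every edge.

Ryser's Conjecture is the assertion that $\tau\le(r-1)\nu$ in every $r$-partite $r$-graph. The case $r=2$ is K\"onig's Theorem, and Aharoni~\cite{aharoni} settled the case $r=3$ by a topological argument. (Counterexamples for certain large $r$ have recently been announced~\cite{openai}.) Haxell, Narins and Szab\'o~\cite{HNS,HNS2} went on to find all $3$-partite $3$-graphs with $\tau=2\nu$. A central step in their work is the solution of an extremal problem about bipartite graphs, and that step is our subject.

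\subsection{Connectedness of Line Graphs}

The \emph{line graph} $L(\cG)$ of a hypergraph $\cG$ has the edges of $\cG$ as its vertices, two of them being adjacent when they meet. The independent sets of a graph $J$ are the faces of its \emph{independence complex} $\cI(J)$. A space is \emph{$k$-connected} if it is nonempty and every continuous map into it from a sphere $S^j$ with $0\le j\le k$ is null-homotopic. We let $\conn(J)$ be the largest $k$ for which $\cI(J)$ is $k$-connected. This is $\infty$ if there is no largest $k$, and $-2$ if $J$ has no vertices.

The following bound goes back to Aharoni and Haxell~\cite{AH}. In this form it is \cite[Theorem~1.2]{HNS}. We will recover it along the way.

\begin{thm}\label{thm:bound}
If $\cG$ is an $r$-graph, $J$ is a subgraph of $L(\cG)$, and $M\subseteq V(J)$ is a matching of $\cG$, then $\conn(J)\ge |M|/r-2$.
\end{thm}

The main theorem of~\cite{HNS} describes the bipartite graphs that attain the bound. Here $C_4$ and $P_4$ are the cycle and the path on four vertices.

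\begin{thm}[{\cite[Theorem~1.5]{HNS}}]\label{thm:main}
For a bipartite graph $G$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\conn(L(G))=\nu(G)/2-2$.
\item[(ii)] There are $\nu(G)/2$ vertex-disjoint subgraphs of $G$, each a $C_4$ or a $P_4$, such that every edge of $G$ is parallel to an edge of one of these cycles or contains an interior vertex of one of these paths.
\end{enumerate}
\end{thm}

In~\cite{HNS}, the implication from (i) to (ii) is proved by induction with Meshulam's deletion--explosion inequality~\cite{meshulam}. That proof passes to reduced subgraphs of the line graph, develops a series of lemmas on alternating paths and cycles, and ends with a case analysis of an extremally chosen matching. Haxell and Narins~\cite{HN} later used the same method for a stability theorem. The implication from (ii) to (i) is left to~\cite{HNS2}, where it is obtained by way of home-base hypergraphs. We know of no other proof of the theorem.

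Our proof needs neither Meshulam's inequality nor alternating paths, and it has no induction on the matching number. Given a maximum matching, it finds all the cycles and paths at once. It also applies unchanged to non-bipartite graphs, where the only new feature is that the cycles may have chords.

\begin{thm}\label{thm:graphs}
A graph $G$ satisfies $\conn(L(G))=\nu(G)/2-2$ if and only if there are $\nu(G)/2$ vertex-disjoint subgraphs of $G$, each a $C_4$ or a $P_4$, such that every edge of $G$ has both ends on one of these cycles or contains an interior vertex of one of these paths.
\end{thm}

Theorem~\ref{thm:main} is a special case, since in a bipartite graph an edge with both ends on a $C_4$ is parallel to one of its edges. The argument is no longer for $r$-graphs than for graphs, so we give it in that generality (Theorem~\ref{thm:blocks}). Characterizations for graphs and for $r$-graphs were both asked for in \cite[Section~5]{HNS}.

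\subsection{Topological Tools}

A simplicial complex is a \emph{cone with apex $v$} if adding $v$ to any face gives a face. Cones are contractible. Beyond this we use only three textbook facts~\cite{hatcher}.
\begin{enumerate}
\item[(T1)] If two subcomplexes and their intersection are contractible, then so is their union.
\item[(T2)] Every continuous map from $S^j$ to a complex is homotopic to a map into the $j$-skeleton.
\item[(T3)] A complex that retracts onto a $j$-dimensional sphere is not $j$-connected.
\end{enumerate}

Several ideas in the proof come from earlier work. We start from Barmak's \emph{star cluster}, the union of the stars of the vertices of a face. He showed that it is contractible in an independence complex, and used this to bound the connectedness of claw-free graphs \cite[Lemma~3.2 and Theorem~5.5]{barmak}. We enlarge it by Whitehead's elementary expansions. Counting the edges needed to dominate a matching is the idea of~\cite{AH}, and the formulation with a subgraph $J$ and a prescribed matching $M$ is that of~\cite{HNS}. For the converse we use the cross-polytope spanned by an induced matching, a familiar source of homology in independence complexes; see \cite[Section~2]{adamaszek}. What we add is the exchange property of Lemma~\ref{lem:exchange} and its use in the case of equality.

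\subsection{The Structure of the Paper}

Section~\ref{sec:exchange} contains the Exchange Lemma and the proof of Theorem~\ref{thm:bound}. In Section~\ref{sec:char} we state the characterization for $r$-graphs, read off Theorems~\ref{thm:main} and~\ref{thm:graphs} from it, and then prove it. Section~\ref{sec:remarks} discusses what remains open.

\section{The Exchange Lemma}\label{sec:exchange}

We abbreviate $\sigma\cup\{f\}$ to $\sigma+f$ and $\sigma\setminus\{e\}$ to $\sigma-e$.

\begin{lem}[Exchange Lemma]\label{lem:exchange}
Let $M$ be a nonempty independent set in a graph $J$, and let $k$ be an integer with $\conn(J)\le k-2$. Then there is a nonempty family $\cF$ of independent sets of size at most $k$ such that, for every $\sigma\in\cF$,
\begin{enumerate}
\item[(a)] each vertex of $M$ has a neighbor in $\sigma$, and
\item[(b)] if $f\in V(J)\setminus\sigma$ has no neighbor in $\sigma$, then $\sigma-e+f\in\cF$ for some $e\in\sigma$.
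\end{enumerate}
\end{lem}

\begin{proof}
For $m\in M$, the star $\st(m)$ consists of the independent sets that contain no neighbor of $m$. It is a cone with apex $m$. As $M$ is independent, $\st(m)\cap\st(m')$ is also a cone with apex $m$ for every $m'\in M$. So if we form $\bigcup_{m\in M}\st(m)$ one star at a time, each new star meets the union of the earlier ones in a cone. By (T1), the whole union is contractible.

Let $\cC$ be a maximal contractible subcomplex of $\cI(J)$ containing this union, and let
\[
\cF=\{\sigma\in\cI(J)\setminus\cC : |\sigma|\le k\}.
\]
If $\cF$ were empty, the contractible complex $\cC$ would contain the $(k-1)$-skeleton of $\cI(J)$, and (T2) would give $\conn(J)\ge k-1$. Hence $\cF$ is nonempty. No member of $\cF$ lies in any $\st(m)$, which is (a).

Suppose that (b) fails for $\sigma$ and $f$, so that $\sigma-e+f\in\cC$ for every $e\in\sigma$. Let $\cD\subseteq\cI(J)$ be the complex of all subsets of $\sigma+f$. Since $\sigma\notin\cC$, the faces of $\cC\cap\cD$ are exactly the subsets of $\sigma+f$ that do not contain $\sigma$. These form a cone with apex $f$. By (T1), $\cC\cup\cD$ is contractible, contrary to the maximality of $\cC$.
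\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We may assume that $M\ne\emptyset$ and that $k=\conn(J)+2$ is finite. By (a), there are at most $k$ edges of $\cG$ that together meet every edge of $M$. Each of them meets at most $r$ edges of $M$, so $|M|\le rk$.
\end{proof}

\section{The Characterization Theorem}\label{sec:char}

Throughout this section $\cG$ is an $r$-graph, $J$ is a subgraph of $L(\cG)$, and $M\subseteq V(J)$ is a matching of $\cG$. The word ``edge'' always means an edge of $\cG$, and adjacency is always taken in $J$. Thus adjacent edges meet, although edges that meet need not be adjacent.

\begin{defn}\label{def:blocks}
A \emph{block decomposition} of $J$ with respect to $M$ is a partition of $M$ into sets $M_1,\dots,M_k$ of size $r$, together with nonempty sets $X_1,\dots,X_k\subseteq V(J)$, such that
\begin{enumerate}
\item[(1)] every edge of $X_i$ is adjacent to all edges of $M_i$, and
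\item[(2)] every edge of $V(J)\setminus(X_1\cup\dots\cup X_k)$ is adjacent to all edges of some $X_i$.
\end{enumerate}
\end{defn}

An edge that meets all $r$ edges of $M_i$ has no vertex outside them. Therefore (1) implies:
\begin{equation}\label{eq:disjoint}
\text{for $i\ne j$, no edge of $M_i\cup X_i$ meets an edge of $M_j\cup X_j$.}\tag{$*$}
\end{equation}

\begin{thm}[Block Decomposition Theorem]\label{thm:blocks}
We have $\conn(J)=|M|/r-2$ if and only if $J$ has a block decomposition with respect to $M$.
\end{thm}

Before the proof, we translate the case $r=2$ into cycles and paths. For bipartite $G$, the next statement is the CP-Decomposition Theorem \cite[Theorem~3.3]{HNS}, the stronger form in which the main implication is proved there.

\begin{cor}\label{cor:cp}
Suppose that $\cG=G$ is a graph and $\conn(J)\le|M|/2-2$. Then there are $|M|/2$ vertex-disjoint subgraphs of $G$, each a $C_4$ or a $P_4$, with the following properties. Each subgraph contains two edges of $M$, and its consecutive edges are adjacent. Each edge of $V(J)$ either has both ends on one of the cycles, or contains an interior vertex of one of the paths and is adjacent to an edge of that path.
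\end{cor}

\begin{proof}
Theorems~\ref{thm:bound} and~\ref{thm:blocks} give a block decomposition. Every edge of $X_i$ joins the two edges of $M_i$.

If $X_i$ contains two disjoint edges, they form a $C_4$ with $M_i$. An edge that belongs to $X_i$, or is adjacent to all of $X_i$, has both ends on this cycle.

Otherwise choose any $x\in X_i$. It is the middle edge of a $P_4$ whose end edges form $M_i$. An edge that belongs to $X_i$, or is adjacent to all of $X_i$, meets $x$ and is adjacent to an edge of this path.

These subgraphs are vertex-disjoint by \eqref{eq:disjoint}, their consecutive edges are adjacent by (1), and by (2) we have accounted for all of $V(J)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:graphs}]
It is enough to prove Theorem~\ref{thm:graphs}. For ``only if'', apply Corollary~\ref{cor:cp} to $J=L(G)$ and a maximum matching $M$.

For ``if'', let $M_i$ be a perfect matching of the $i$th subgraph. Let $X_i$ consist of the remaining one or two edges of that subgraph and all edges parallel to them. Then (1) holds. If the subgraph is a path, an edge that contains one of its interior vertices meets every edge of $X_i$. If it is a cycle, an edge outside $X_i$ with both ends on it meets every edge of $X_i$. So (2) holds as well, and Theorem~\ref{thm:blocks} applies to $L(G)$ and the matching $M=\bigcup M_i$ of size $\nu(G)$.
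\end{proof}

\subsection{Proof of the Block Decomposition Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
If $M=\emptyset$, both conditions say that $V(J)=\emptyset$. Each condition forces $r$ to divide $|M|$, so let $|M|=rk$ with $k\ge1$.

\medskip\noindent\textbf{Only if.}
Suppose that $\conn(J)=k-2$, and take $\cF$ from the Exchange Lemma. A member of $\cF$ has at most $k$ edges, each with at most $r$ neighbors in $M$. By (a), all $rk$ edges of $M$ occur among these neighbors. So each member of $\cF$ has exactly $k$ edges, and their neighborhoods in $M$ partition $M$ into sets of size $r$. In particular, \emph{in every exchange given by} (b), \emph{the edges $e$ and $f$ have the same neighbors in $M$.}

Fix one member of $\cF$, and let $M_1,\dots,M_k$ be its partition of $M$. Choose nonempty sets $X_1,\dots,X_k$ of largest total size such that (1) holds and
\[
\{x_1,\dots,x_k\}\in\cF\qquad\text{for all }x_1\in X_1,\ \dots,\ x_k\in X_k.
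\]
Such sets exist, since the fixed member provides a choice of singletons. We claim that (2) holds.

If not, there is an edge $f\in V(J)$ outside all the $X_i$ that has a non-neighbor $x_i\in X_i$ for every $i$. By (b), $f$ can be exchanged for an edge of $\{x_1,\dots,x_k\}$, say for $x_1$. Hence the neighborhood of $f$ in $M$ is $M_1$.

Now take any $y_2\in X_2,\dots,y_k\in X_k$. Since $f$ lies inside the union of the edges of $M_1$, it meets none of $y_2,\dots,y_k$. So (b) also applies to $f$ and $\{x_1,y_2,\dots,y_k\}$. The edge exchanged for $f$ has neighborhood $M_1$, so it is $x_1$ again, and $\{f,y_2,\dots,y_k\}\in\cF$. Thus $f$ could have been added to $X_1$, a contradiction.

\medskip\noindent\textbf{If.}
Given a block decomposition, pick $m_i\in M_i$ and $x_i\in X_i$ for each $i$, and let $J_0$ be the subgraph of $J$ induced by these $2k$ edges. By (1) and \eqref{eq:disjoint}, the adjacent pairs in $J_0$ are exactly the pairs $m_i,x_i$. So $\cI(J_0)$ is the boundary of a $k$-dimensional cross-polytope, a sphere of dimension $k-1$.

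Define $\rho\colon V(J)\to V(J_0)$ as follows. Send every edge of $X_i$ to $x_i$. For any other edge $f$, use (2) to choose an $i$ such that $f$ is adjacent to all of $X_i$, and send $f$ to $m_i$. By \eqref{eq:disjoint}, $\rho$ is well defined and fixes $V(J_0)$ pointwise. If $\rho(e)=x_i$ and $\rho(f)=m_i$, then $e$ and $f$ are adjacent. Hence $\rho$ takes independent sets to independent sets, and so is a simplicial retraction of $\cI(J)$ onto $\cI(J_0)$. Now (T3) gives $\conn(J)\le k-2$, and Theorem~\ref{thm:bound} gives equality.
\end{proof}

\section{Remarks and Open Problems}\label{sec:remarks}

Taking $J=L(\cG)$ and a maximum matching $M$ in Theorem~\ref{thm:blocks} gives a purely combinatorial description of the $r$-graphs with $\conn(L(\cG))=\nu(\cG)/r-2$. For larger $r$ there are more kinds of blocks. For example, $M_i$ may be the set of rows of an $r\times r$ grid and $X_i$ any nonempty set of its columns. When $r=2$, one column gives $P_4$ and two columns give $C_4$.

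Haxell, Narins and Szab\'o also ask about graphs with matching number $2k+1$ and $\conn(L(G))=k-1$. We do not settle this. The Exchange Lemma still applies, but the count of neighbors in $M$ is no longer tight. The answer must also differ in one respect. Our proof shows that in the even case every extremal complex retracts onto a sphere of dimension $\conn(L(G))+1$. In the odd case $K_{5,5}$ is extremal, but the second homology group of its complex is $\mathbb{Z}/3\mathbb{Z}$ (see~\cite{SW}), so there is no retraction onto $S^2$.

Finally, the stability theorem of~\cite{HN} depends on a refinement of Theorem~\ref{thm:bound} for bipartite graphs of bounded degree. It would be interesting to know whether the Exchange Lemma shortens the proof of that refinement too.

\begin{thebibliography}{99}

\bibitem{adamaszek}
M.~Adamaszek, \emph{Special cycles in independence complexes and superfrustration in some lattices}, arXiv:1109.4914.

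\bibitem{aharoni}
R.~Aharoni, \emph{Ryser's conjecture for tripartite $3$-graphs}, Combinatorica \textbf{21} (2001), 1--4.

\bibitem{AH}
R.~Aharoni and P.~Haxell, \emph{Hall's theorem for hypergraphs}, J. Graph Theory \textbf{35} (2000), 83--88.

\bibitem{barmak}
J.~A.~Barmak, \emph{Star clusters in independence complexes of graphs}, Adv. Math. \textbf{241} (2013), 33--57; arXiv:1007.0418.

\bibitem{hatcher}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{HN}
P.~Haxell and L.~Narins, \emph{A stability theorem for matchings in tripartite $3$-graphs}, arXiv:1701.06451.

\bibitem{HNS}
P.~Haxell, L.~Narins and T.~Szab\'o, \emph{Extremal hypergraphs for Ryser's Conjecture: Connectedness of line graphs of bipartite graphs}, arXiv:1401.0169.

\bibitem{HNS2}
P.~Haxell, L.~Narins and T.~Szab\'o, \emph{Extremal hypergraphs for Ryser's Conjecture: Home-base hypergraphs}, arXiv:1401.0171.

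\bibitem{meshulam}
R.~Meshulam, \emph{Domination numbers and homology}, J. Combin. Theory Ser. A \textbf{102} (2003), 321--330.

\bibitem{openai}
OpenAI, \emph{A counterexample to Ryser's covering conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem{SW}
J.~Shareshian and M.~L.~Wachs, \emph{Torsion in the matching complex and chessboard complex}, Adv. Math. \textbf{212} (2007), 525--570; arXiv:math/0409054.

\end{thebibliography}
\end{document}
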